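# Base sizes of all groups of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang determined the base size of every primitive group of diagonal type. We remove the primitivity hypothesis: we determine the base size of every group of diagonal type, with an arbitrary top group. The main tool is a description of all subgroups of $\mathrm{Sym}(T)$ that have a conjugate meeting the holomorph of the simple group $T$ trivially. We also treat primitive groups of compound diagonal, holomorph compound and twisted wreath type. For these, the base size exceeds the trivial lower bound $\lceil\log|G|/\log n\rceil$ by at most one, where $n$ is the degree.

## 1. Introduction

All groups are finite, maps are composed from right to left, and $b(G)$ denotes the base size of $G$. Throughout, $T$ is a non-abelian simple group and $t=|T|$.

For $k\ge2$, let $\Omega(k,T)$ be the set of maps $x:[k]\to T$, modulo left multiplication by constants. The group $T^k$ acts on it by right multiplication. The group $\mathrm{Aut}(T)\times S_k$ acts by $(\alpha,\pi):x\mapsto\alpha x\pi^{-1}$ and fixes the class $o$ of constant maps. Together they generate
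$$W=W(k,T)=T^k.(\mathrm{Out}(T)\times S_k).$$

A group $G$ is of *diagonal type* if $T^k\le G\le W$. Its *top group* $P$ is the projection of $G_o\le \mathrm{Aut}(T)\times S_k$ to $S_k$. We put
$$Q=G_o\cap S_k\trianglelefteq P.$$
For $k\ge3$, the group $G$ is primitive exactly when $P$ is primitive, and quasiprimitive exactly when $P$ is transitive.

### Known results

Extending work of Fawcett [F1], Huang [H, Theorem 3] determined $b(G)$ for primitive $G$ of diagonal type:

* If $k=2$, then $b(G)=3$, except that $b(G)=4$ when $T\in\{A_5,A_6\}$ and $G=W$.
* If $P\notin\{A_k,S_k\}$, then $b(G)=2$.
* Otherwise $b(G)=\lceil\log_t k\rceil+1$, apart from listed cases where it is one larger.

The later work on generalised Saxl graphs [FHLR] and greedy bases [HR] of diagonal type groups also assumes primitivity. I know of no exact result for arbitrary top groups.

For any permutation group of degree $n$ we have $b(G)\ge\lceil\log_n|G|\rceil$. Halasi, Liebeck and Maróti [HLM] proved that $b(G)\le2\log_n|G|+24$ for primitive $G$. Fawcett [F1, F2] proved that $b(G)\le\lceil\log_n|G|\rceil+2$ for primitive groups of diagonal or twisted wreath type.

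### New results

A colouring $c:[k]\to V$ is *distinguishing* for $Q$ if $c\pi=c$ with $\pi\in Q$ forces $\pi=1$. The *distinguishing number* $d(Q)$ is the least $|V|$ for which such a colouring exists.

One boundary case needs a finer invariant. Put
$$L(c)=\{\sigma\in\mathrm{Sym}(V):\sigma c\in cQ\},\qquad 
\delta(c)=\min\{|S|:\mathrm{Alt}(V\setminus S)\le L(c)\}.$$
For $N\ge d(Q)$, let $\delta_N(Q)$ be the maximum of $\delta(c)$ over the distinguishing colourings with $|V|=N$. It depends only on $N$ and the permutation group $Q$.

Suppose that $\delta(c)=2$, with corresponding set $S$. Call $c$ *reversible* if $cP=cQ$ and $L(c)$ contains an even permutation interchanging the two points of $S$.

**Theorem A.** *Let $G$ be any group of diagonal type with $k\ge3$. Let $\ell$ be the least positive integer with $d(Q)\le t^\ell$, and put $N=t^\ell$. Then $b(G)\in\{\ell+1,\ell+2\}$.*

*(i) If $d(Q)<N$, then $b(G)=\ell+2$ if and only if one of the following holds:*

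* *$k=N-1$ and $Q=S_k$;*
* *$\ell=1$ and $(k,Q)$ is $(t-2,S_{t-2})$, $(t,A_t)$, $(t,S_{t-1}\times S_1)$ or $(2t-2,S_{t-1}\times S_{t-1})$, in the natural action;*
* *$\ell=2$, $T\in\{A_5,A_6\}$, $k=N-2$ and $G=W$.*

*(ii) If $d(Q)=N$, then $b(G)=\ell+2$ if and only if one of the following holds:*

* *$\delta_N(Q)\le1$;*
* *$\delta_N(Q)=2$ and $\ell=1$;*
* *$\delta_N(Q)=2$, $\ell=2$, $T\in\{A_5,A_6\}$, $G_o$ projects onto $\mathrm{Aut}(T)$, and every distinguishing $N$-colouring $c$ with $\delta(c)=2$ is reversible.*

Groups with $k=2$ are always primitive, so this settles all groups of diagonal type. For primitive $P$ it specialises to Huang's theorem. Part (ii) is a criterion rather than a list, and the examples in Section 5 explain why.

Huang's key result [H, Theorem 4] says that $\mathrm{Hol}(T)$ meets some conjugate of $S_j\times S_{t-j}$ trivially whenever $3\le j\le t-3$. We extend this to arbitrary subgroups. Let $H_m$ be the group of permutations
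$$v\mapsto g\,\alpha(v)\qquad(g\in T^m,\ \alpha\in\mathrm{Aut}(T))$$
of $T^m$, where $\alpha$ acts on every coordinate. Thus $H_1=\mathrm{Hol}(T)$.

**Theorem B.** *Let $V=T^m$ with $m\ge1$. Suppose that $L\le\mathrm{Sym}(V)$ does not contain $\mathrm{Alt}(V\setminus S)$ for any $2$-set $S$. Then some $\mathrm{Sym}(V)$-conjugate of $L$ meets $H_m$ trivially. For $m=1$ the converse also holds.*

The last theorem goes beyond diagonal type. We use Praeger's division of quasiprimitive groups into types [Pr].

**Theorem C.** *Let $G$ have degree $n$. Suppose that $G$ is quasiprimitive of holomorph simple, holomorph compound, simple diagonal or compound diagonal type, or that $G$ is primitive of twisted wreath type. Then*
$$\lceil\log_n|G|\rceil\le b(G)\le\lceil\log_n|G|\rceil+1.$$

Both values occur, for example for $W(3,T)$ and $W(t,T)$ respectively. For the compound and twisted wreath types we do not decide between the two values.

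## 2. Quoted results

We use the following standard facts. The order $t$ is even, and $t=60$ or $t\ge168$. The group $T$ is 2-generated, its proper subgroups have index at least 5, and $\mathrm{Out}(T)$ is soluble. Also $|\mathrm{Out}(T)|<t^{1/3}$ [F1, Lemma 4.8].

A permutation group is a *giant* if it contains the alternating group on its domain.

* **(R1)** For $3\le j\le t-3$, some $j$-subset of $T$ has trivial stabiliser in $\mathrm{Hol}(T)$ [H, Theorem 4].
* **(R2)** Huang's result for $k=2$, stated in the introduction.
* **(R3)** A primitive non-giant group of degree $u>24$ has order less than $2^u$ [M].
* **(R4)** A group of degree $k$ that is transitive on $j$-sets, for some $6\le j\le k/2$, is a giant. This follows from [LW] and the classification of 6-transitive groups.
* **(R5)** At least $53/90$ of all pairs in $T^2$ generate $T$ [MQR]. An automorphism of an insoluble group inverts at most $4/15$ of its elements [Po].

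The next three results are Theorem 1.2, Lemma 2.7 and Theorem 2.8 of Duyan, Halasi and Maróti [DHM]. Here $K$ is transitive of degree $r$.

* **(D1)** $d(K)\le48|K|^{1/r}$.
* **(D2)** If $K$ is quasiprimitive and not a giant, then $d(K)\le4$.
* **(D3)** If $K$ is not a giant and has a transitive normal subgroup that is a direct product of isomorphic simple groups, then $d(K)\le12$.

## 3. Proof of Theorem B

In this section $V=T^m$, $N=t^m$ and $H=H_m$. We have $|H|\le Nt^{4/3}\le N^{7/3}$.

An element of $H$ with a fixed point is conjugate to an automorphism $\alpha$, which has $|C_T(\alpha)|^m$ fixed points. So a non-identity element of $H$ fixes at most $N/5^m$ points.

Call a subset of $V$ *regular* if its stabiliser in $H$ is trivial.

**Lemma 3.1.** *If $m\ge2$ and $t-2\le j\le N/2$, then at least half of the $j$-subsets of $V$ are regular.*

*Proof.* Put $\varepsilon=5^{-m}$, so that $\varepsilon N=(t/5)^m\ge mt$. Fix $1\ne h\in H$ and an integer $w\geq 1$ with $2w\le\min(j,mt)$. Let $X$ be a uniformly random $j$-set.

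Starting from $Z=\emptyset$, perform up to $w$ rounds. In each round choose $x$ uniformly from $X\setminus Z$. If $hx\notin X$, stop. Otherwise the round succeeds, and we add $x$ and $hx$ to $Z$. If $hX=X$, every round succeeds.

Given the previous successful rounds, $X$ is uniform among the $j$-sets containing $Z$, so $x$ is uniform in $V\setminus Z$. Since $|Z|\le\varepsilon N$, the probability that $hx\in Z\cup\{x\}$ is at most $2\varepsilon/(1-\varepsilon)$. Otherwise $hx\in X$ with probability at most $j/N$. Hence
$$\Pr(hX=X)\le\Big(\frac{2\varepsilon}{1-\varepsilon}+\frac jN\Big)^w.$$

If $j\le\varepsilon N$, take $w=t/2-1$. The bound is then at most $(4\varepsilon)^w\le(2/5)^{m(t/2-1)}$. If $j>\varepsilon N$, take $w=mt/2$. The bound is then at most $(7/12)^{mt/2}$.

As $t\ge60$, both quantities are at most $t^{-3m}$. Since $|H|\le t^{2m}$, summing over $h$ proves the lemma. ∎

**Corollary 3.2.** *For all $m\ge1$ and $3\le j\le N-3$ there is a regular $j$-set.*

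*Proof.* By complementation, assume $j\le N/2$. If $j\le t-3$, take $X\times\{1\}^{m-1}$ with $X$ as in (R1). Otherwise $m\ge2$ and Lemma 3.1 applies. ∎

**Lemma 3.3.** *Let $a,q\ge2$ with $N-2\le aq\le N$. There is an unordered family of $q$ disjoint $a$-subsets of $V$ whose stabiliser in $H$ is trivial.*

*Proof.* We choose a random family, with union $U$, and bound the probability $p$ that a given $h\ne1$ preserves it. It suffices to show that $pN^{7/3}<1$. In every case below, the resulting bound for $pN^{7/3}$ decreases with $N$ for $N\ge60$, so we evaluate it at $N=60$.

*Case 1: $q=2$.* Choose the family uniformly and condition on $U$, which we may assume is $h$-invariant. Put $u=|U|$. Then $h$ has $z\le(u+N/5)/2$ cycles on $U$. It fixes $2^z$ subsets of $U$ and maps at most $2^z$ subsets to their complements. Since $\binom u{u/2}\ge2^u/(u+1)$, we get
$$p\le4(N+1)2^{-2N/5}.$$
Hence $pN^{7/3}<0.21$.

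*Case 2: $q\ge3$ and $a\ge4$.* Fix a regular $a$-set $B$ as one member, and choose the other members uniformly in $V\setminus B$. If $h$ preserves the family, then $hB$ is one of the other members. Thus $p\le q/\binom{N-a}{a}$.

For $a=4$ we get $p\le(N/4)/\binom{N-4}4$, so $pN^{7/3}<0.58$. For $5\le a\le N/3$ we get $p\le(N/5)/\binom{2N/3}5$, so $pN^{7/3}<0.26$.

*Case 3: $a\in\{2,3\}$.* Choose the family uniformly and reveal $V\setminus U$. Then do the following four times: choose $x$ such that $x$ and $hx$ are distinct and unrevealed, and reveal the members containing them. Such an $x$ exists because at most 20 points have been revealed, while $h$ moves at least 48 points.

Suppose that $w$ points are unrevealed at the start of a round, and let $B$ be the member containing $x$. The probability that $hx\in B$ is at most $2/(w-1)$. Given $B$ with $hx\notin B$, the member containing $hx$ equals $hB$ with probability at most $1/(w-4)$. So the round is consistent with invariance with probability at most $3/(w-4)$. Therefore
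$$p\le\frac{81}{(N-6)(N-12)(N-18)(N-24)},$$
and $pN^{7/3}<0.30$. ∎

*Proof of Theorem B.* If $L$ preserves a set of size between $3$ and $N-3$, apply Corollary 3.2.

Otherwise $L$ has an orbit $U$ with $|U|\ge N-2$. The derived subgroup $L'$ fixes $V\setminus U$ pointwise. Hence $L^U$ is not a giant, since otherwise $\mathrm{Alt}(U)\le L'$. If $L^U$ is imprimitive, apply Lemma 3.3.

If $L^U$ is primitive, then $|L|\le2^{N+1}$ by (R3). Let $h\in H$ have prime order $p$ and move $s\ge4N/5$ points. Its conjugacy class in $\mathrm{Sym}(V)$ has size at least
$$\frac{s!}{p^{s/p}(s/p)!}=\prod_{i<s,\ p\nmid i}i\ \ge\ \sqrt{(s-1)!}\ \ge\ 17^{0.39N}>3^N.$$
The first inequality follows by comparing each multiple of $p$ below $s$ with its successor. The second uses $s-1\ge\max(47,0.78N)$. So a random conjugate of $L$ meets $H$ non-trivially with probability at most $2N^{7/3}(2/3)^N<1$.

For the converse, let $m=1$. The subgroup $T\rtimes\mathrm{Inn}(T)$ of $H$ is perfect, so it consists of even permutations. It contains a non-identity element fixing any two given points: translate them to $1$ and $v$, and use conjugation by $v$. Thus $H$ meets every $\mathrm{Alt}(V\setminus S)$ with $|S|=2$ non-trivially. ∎

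## 4. Bases and colourings

Let $G$ be of diagonal type, and let $V=T^m$ and $H=H_m$. For $h\in H$, write $\alpha_h$ for its automorphism part.

The coordinates of a colouring $c:[k]\to V$ represent $m$ points of $\Omega(k,T)$. Call $c$ *basic* if these points together with $o$ form a base for $G$. By transitivity, $b(G)\le m+1$ if and only if a basic colouring exists.

An element $(\alpha,\pi)\in G_o$ fixes the $m$ points exactly when $hc=c\pi$ for some $h\in H$ with $\alpha_h=\alpha$. If $(\alpha,\pi)=(1,1)$, this equation forces $h=1$. We obtain the following.

**Lemma 4.1.** *The colouring $c$ is basic if and only if it is distinguishing for $Q$ and there is no pair $(h,\pi)$ with*
$$1\ne h\in H,\qquad(\alpha_h,\pi)\in G_o,\qquad hc=c\pi.\tag{1}$$

A *relabelling* of $c$ is a colouring $\gamma c$ with $\gamma\in\mathrm{Sym}(V)$. Relabelling conjugates $L(c)$. It preserves $\delta(c)$ and the properties of being distinguishing and reversible.

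**Proposition 4.2.** *Let $c:[k]\to T^m$ be distinguishing for $Q$. Then $c$ has a basic relabelling except precisely in the following cases:*

1. *$\delta(c)\le1$;*
2. *$\delta(c)=2$ and $m=1$;*
3. *$\delta(c)=2$, $m=2$, $T\in\{A_5,A_6\}$, $G_o$ projects onto $\mathrm{Aut}(T)$, and $c$ is reversible.*

*Proof.* Let $\widetilde L=\{\sigma\in\mathrm{Sym}(V):\sigma c\in cP\}$. Every $h$ satisfying (1) lies in $\widetilde L$.

The pairs $(\sigma,\pi)\in\mathrm{Sym}(V)\times P$ with $\sigma c=c\pi$ form a group. It follows that $L(c)\trianglelefteq\widetilde L$ and that $\widetilde L/L(c)$ is a section of $P/Q$. In turn $P/Q$ is a section of $\mathrm{Out}(T)$, so it is soluble. Hence every perfect subgroup of $\widetilde L$ lies in $L(c)$.

If $\delta(c)\ge3$, then Theorem B therefore applies to $\widetilde L$. Choose $\gamma$ with $H\cap\gamma\widetilde L\gamma^{-1}=1$. Then $\gamma c$ is basic.

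Now let $\mathrm{Alt}(V\setminus S)\le L(c)$ with $|S|=\delta(c)\le2$. In cases 1 and 2, the perfect group $T^m\rtimes\mathrm{Inn}(T)$ contains an element $h\ne1$ fixing $S$ pointwise. This element is even, so $hc=c\pi$ for some $\pi\in Q$. Since $\mathrm{Inn}(T)\times Q\le G_o$, condition (1) holds. The same argument applies to every relabelling of $c$.

It remains to consider $\delta(c)=2$ and $m\ge2$. For a 2-set $S'\ne S$, the groups $\mathrm{Alt}(V\setminus S)$ and $\mathrm{Alt}(V\setminus S')$ generate $\mathrm{Alt}(V\setminus(S\cap S'))$. So $S$ is unique and $\widetilde L$ preserves it.

We may relabel so that $S=\{1,v\}$, for any chosen $v\ne1$. An element $h\in H$ preserving $S$ is either an automorphism fixing $v$, or it interchanges $1$ and $v$ and satisfies $\alpha_h(v)=v^{-1}$.

Suppose that $m\ge3$. Choose generators $x,y$ of $T$. At most one automorphism inverts both. As $T$ is non-abelian, we can choose $z$ so that no automorphism inverts all of $x,y,z$. With $v=(x,y,z,1,\dots,1)$, the set $S$ is regular, so the relabelled colouring is basic.

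Suppose that $m=2$. Each element of $H$ acts on $T\times T$ coordinatewise, and $t$ is even, so $H\le\mathrm{Alt}(V)$. Define
$$E=\{(\alpha,\sigma|_S):\ \sigma\in\mathrm{Alt}(V),\ \sigma c=c\pi\text{ for some }\pi\text{ with }(\alpha,\pi)\in G_o\}.$$
This is a subgroup of $\mathrm{Aut}(T)\times S_2$ containing $\mathrm{Inn}(T)$, and it is unchanged by relabelling. So $E=G^*_o$ for a group $G^*\le W(2,T)$ of diagonal type.

Two even permutations that preserve $S$ and agree on it differ by an element of $\mathrm{Alt}(V\setminus S)\le L(c)$. Hence an element $h\ne1$ occurs in (1) exactly when it preserves $S$ and $(\alpha_h,h|_S)\in E$.

By Lemma 4.1, $c$ is therefore basic for $G$ exactly when a bijection $[2]\to S$ is basic for $G^*$. A constant colouring is never basic, so $c$ has a basic relabelling exactly when $b(G^*)\le3$. By (R2), this fails exactly when $T\in\{A_5,A_6\}$ and $E=\mathrm{Aut}(T)\times S_2$.

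Finally, $E$ contains $1\times S_2$ exactly when $L(c)$ contains an even permutation interchanging the points of $S$. Also $(\alpha,1)\in E$ exactly when some $(\alpha,\pi)\in G_o$ satisfies $c\pi\in cQ$. For each $\alpha$ in the projection of $G_o$, the possible $\pi$ form a coset of $Q$. So $E$ contains $\mathrm{Aut}(T)\times1$ exactly when $G_o$ projects onto $\mathrm{Aut}(T)$ and $cP=cQ$. This gives case 3. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Let $N\ge60$, $k\ge3$ and $Q\le S_k$ with $d(Q)<N$. Then $\delta_N(Q)\le2$ if and only if $Q$ appears in the following table.*

| $k$ | $Q$ | $d(Q)$ | $\delta_N(Q)$ |
|---|---|---|---|
| $N-1$ | $S_{N-1}$ | $N-1$ | 1 |
| $N-2$ | $S_{N-2}$ | $N-2$ | 2 |
| $N$ | $A_N$ | $N-1$ | 2 |
| $N$ | $S_{N-1}\times S_1$ | $N-1$ | 2 |
| $2N-2$ | $S_{N-1}\times S_{N-1}$ | $N-1$ | 2 |

*In the second row every distinguishing $N$-colouring is reversible. In each of the last three rows, some distinguishing $N$-colouring with $\delta(c)=2$ is not reversible.*

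*Proof.* We first check the table. In the first two rows, the orbit $cQ$ of a distinguishing colouring is determined by the set of unused colours, and $L(c)$ is the stabiliser of that set.

In the next two rows, a distinguishing colouring is either bijective, giving $\delta(c)\le1$, or has one repeated colour and one unused colour. In the latter case $L(c)$ is the pointwise stabiliser of these two colours. In the last row, one colour is missing from each orbit of $Q$, and $L(c)$ is the pointwise stabiliser of these one or two colours. This proves the assertions about the listed groups.

Conversely, suppose that $\delta_N(Q)\le2$, and put $d=d(Q)$. Call an $N$-colouring *unbalanced* if no $N-2$ of its colour classes, counting empty classes, have the same size. An unbalanced colouring has $\delta(c)\ge3$. Thus:

> No unbalanced colouring is distinguishing.

Take a distinguishing colouring $c$ that uses exactly $d$ of the $N$ colours. Every refinement of $c$ is distinguishing. If $d\le N-3$, a refinement using exactly $\max(d,3)$ colours is unbalanced. So $d\ge N-2$, and $N-2$ classes of $c$ have a common size $s\ge1$.

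Suppose that $d=N-2$. If $s\ge2$, splitting a point off each of two classes gives an unbalanced refinement. So $k=d$. Then $Q$ contains every transposition, and $Q=S_{N-2}$.

From now on, $d=N-1$. Let $s'$ be the size of the remaining non-empty class. If $s\ge2$ and $s'\ne s$, splitting a point off a class of size $s$ gives an unbalanced refinement. So $s=1$ or $s=s'$. If $s=s'=1$, then $k=d$ and $Q=S_{N-1}$. Three cases remain.

*Case 1: $s'\ge3$.* If $s=s'$, take any points $p,q$ in different classes and give both the unused colour. If $s=1$, take a singleton class $\{p\}$ and a point $q$ in the large class, and give $q$ the colour of $p$.

In either case the new colouring is unbalanced, so some $1\ne\pi\in Q$ preserves it. The set $\{p,q\}$ is one of its classes. Since $\pi$ does not preserve $c$, it interchanges $p$ and $q$. Therefore $c\pi=c\circ(p\ q)$.

This argument applies to every colouring in $cQ$, so $cQ$ is closed under these exchanges. The exchanges connect all colourings in $cS_k$. (When $s=1$, two singletons can be interchanged by three exchanges.) Thus $cQ=cS_k$.

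By considering the union of six classes of size $s$, we see that $Q$ is transitive on $6s$-sets. By (R4), $Q$ is a giant. It then contains a 3-cycle inside a class of $c$, a contradiction.

*Case 2: $s=1$ and $s'=2$.* Here $k=N$ and $d=k-1$. A colouring with one class of size 3 and all other non-empty classes singletons is not distinguishing. So every 3-set contains the support of a transposition or 3-cycle in $Q$.

Let $Q_1\trianglelefteq Q$ be generated by the transpositions and 3-cycles in $Q$. It has at most two orbits, and it contains the alternating group on each. If it is transitive, then $Q=A_N$.

Suppose it has two orbits $O_1,O_2$. The triples meeting both orbits show that $Q_1=\mathrm{Sym}(O_1)\times\mathrm{Sym}(O_2)$. If $|O_1|=|O_2|$, then $d\le k/2+1$, which is false. So $Q=Q_1$ and $d=\max|O_i|$. Hence $Q=S_{N-1}\times S_1$.

*Case 3: $s=s'=2$.* Here $k=2d$. Give any one point $p$ the unused colour. The resulting colouring is distinguishing, so it has $\delta\le2$, and its two exceptional colours must be those of the singleton classes. Hence every even permutation $\sigma$ of the $d$ original colours that fixes $c(p)$ satisfies $\sigma c=c\pi$ for some $\pi\in Q$ fixing $p$.

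As $p$ varies, these permutations $\sigma$ generate $A_d$. Since $c$ is distinguishing, $\sigma$ determines $\pi$. So $Q$ contains a subgroup $X\cong A_d$ with two natural orbits. We call these orbits *rows*, and we call the non-empty classes of $c$ *columns*.

The only non-trivial $X$-invariant partitions into parts of equal size are the rows and the columns. The group $Q$ is not a giant, since $d<k-1$, and so it is not primitive, by (D2). It does not preserve the partition into columns, for then giving the columns distinct pairs from $d-1$ colours would be distinguishing. So $Q$ preserves the partition into rows. This is also true if $Q$ is intransitive.

The normal subgroup $Q\cap(A_d\times A_d)$ of $Q$ contains the maximal subgroup $X$ of $A_d\times A_d$. It is not equal to $X$, because the normaliser of $X$ preserves the partition into columns. Thus $A_d\times A_d\le Q$.

Suppose that $Q$ contains no transposition on one of the rows. Colour that row with one colour repeated and two colours missing. Colour the other row injectively, missing a colour different from those three. This colouring is distinguishing and unbalanced, a contradiction.

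So $S_d\times S_d\le Q$. Since $d(S_d\wr S_2)=d+1$, equality holds. ∎

*Proof of Theorem A.* We have $b(G)\ge2$ because $G_o\ne1$. A basic colouring is distinguishing, so $b(G)\ge\ell+1$.

Since $d(Q)\le t^{\ell+1}-3$, Proposition 5.1 gives $\delta_{t^{\ell+1}}(Q)\ge3$. Hence $b(G)\le\ell+2$ by Proposition 4.2.

Now apply Proposition 4.2 with $m=\ell$. It shows that $b(G)=\ell+2$ exactly under the three conditions listed in (ii), whatever the value of $d(Q)$. When $d(Q)<N$, Proposition 5.1 converts these conditions into the list in (i). ∎

**Examples.** Let $N=t^\ell$. Let $K$ be any transitive group of degree at least 3 with $d(K)\le N-3$, and let $r$ be its number of regular orbits on $N$-colourings.

* Let $Q=K\wr S_r$, acting imprimitively. A distinguishing $N$-colouring uses each regular $K$-orbit on exactly one block. All such colourings are $Q$-equivalent. So $d(Q)=N$, $\delta_N(Q)=0$ and $b(G)=\ell+2$.
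* Let $Q=K\wr S_{r-1}$. The orbit $cQ$ is determined by the omitted $K$-orbit. Every colour occurs in at least two regular $K$-orbits, so again $d(Q)=N$. But now $\delta_N(Q)=\delta_N(K)\ge3$, and $b(G)=\ell+1$.

So $d(Q)$ alone does not decide case (ii), and both outcomes occur for quasiprimitive groups built from any such $K$.

## 6. A bound for distinguishing numbers

The constant 48 in (D1) is too large for Theorem C when $T$ is small. We reduce it to 6 in the range we need, by refining the argument of [DHM].

Let $K$ be transitive of degree $r$, with a block $B$ of size $a$. Let $\overline K$ be the group induced on the corresponding block system, and let $K_B^B$ be the group induced on $B$ by its stabiliser. We use three facts.

* **(B1)** If $K_B^B$ has at least $d(\overline K)$ regular orbits on $u$-colourings, then $d(K)\le u$. (Use these orbits as colours for the blocks.)
* **(B2)** $d(K)\le d(K_B^B)\,\lceil d(\overline K)^{1/a}\rceil$ [DHM, Remark 2.5].
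* **(B3)** Suppose that $K_B^B$ is a giant, $a\ge7$, and the kernel of $K\to\overline K$ is non-trivial. Then the socle of this kernel is $A_a^{r/(a\tau)}$ for some $\tau$. The supports of its simple factors form a block system of $a\times\tau$ *grids*, whose columns are the original blocks. The stabiliser of a grid acts on it as a subgroup of $S_a\times S_\tau$. If $\tau\ge a$, then $d(K)\le2\lceil d(\overline K)^{1/a}\rceil$. See [DHM, Lemma 2.6 and its proof].

**Proposition 6.1.** *Let $K$ be transitive of degree $r$, and let $y\ge60$ be an integer with $|K|\le y^r$. Then $d(K)\le6y$.*

*Proof.* We use induction on $r$, and may assume $r>1$. By induction, the group induced on any system of blocks of size $s>1$ has distinguishing number at most $6y^s$.

Since $4\lceil6^{1/11}y\rceil\le6y$, fact (B2) completes the proof whenever the following holds:
$$\text{some block } C \text{ has } |C|\ge11 \text{ and } d(K_C^C)\le4.\tag{2}$$

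Let $M$ be a minimal normal subgroup of $K$, and let $\Delta$ be an orbit of $M$. Let $B\subseteq\Delta$ be a minimal block of size $a>1$, so that $K_B^B$ is primitive. If $a\le10$, then
$$\binom{6y}a\ge\frac{(5.85y)^a}{a!}\ge6y^a,$$
and (B1) applies, using injective colourings of $B$. By (D2) and (2), we may therefore assume that $a\ge11$ and that $K_B^B$ is a giant.

*Case 1: $K\to\overline K$ is not injective.* If $\tau\ge a$, then (B3) gives the result. So let $\tau<a$, and let $K^*$ be the group induced on the $r^*=r/(a\tau)$ grids. We have $|K^*|(a!/2)^{r^*}\le y^r$. Using $a!/2\ge(a/3)^a$ and (D1), we obtain
$$a\le3y^\tau,\qquad d(K^*)\le96\,y^{a\tau}/a!.$$

If $\tau=1$, colour a grid injectively and put $v=6y$.

If $\tau\ge2$, mark the first $i$ points of column $i$, for each $i$. The marking prevents any permutation of the columns. Combine it with a $3y$-colouring of the grid whose $a$ rows are distinct, and put $v=(3y)^\tau$.

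In both cases $v\ge6y^\tau$, and different sets of rows give different regular orbits on $6y$-colourings of the grid. So the number of regular orbits is at least
$$\binom va\ge\frac{(3y^\tau)^a}{a!}\ge d(K^*).$$
Now apply (B1) to the system of grids.

*Case 2: $K\to\overline K$ is injective.* Then $B\ne\Delta$. Put $J=K_\Delta^\Delta$, and let $\overline J$ be the group it induces on the $q\ge2$ blocks inside $\Delta$. By (2), it suffices to show that $d(J)\le4$. By (D3), either $d(\overline J)\le12$, or $\overline J$ is a giant with $q\ge13$.

Suppose first that $J\to\overline J$ is injective. If $d(\overline J)\le12$, we can encode the colour of each block by its number of marked points, so $d(J)\le2$. Otherwise $J$ is almost simple with transitive socle $M^\Delta$. It is then quasiprimitive and imprimitive, and (D2) applies.

Suppose instead that the kernel is non-trivial, and let $R$ be its socle. By (B3), $R$ is a power of $A_a$, and $M^\Delta$ permutes its factors transitively. So $R$ is a minimal normal subgroup of $J$. It is not semiregular, so it cannot centralise the transitive group $M^\Delta$. Hence $R\le M^\Delta$.

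It follows that $M^\Delta$ is a power of $A_a$ and normalises each factor of $R$. So $R$ is simple, and the parameter $\tau$ of $J$ equals $q$. As $M^\Delta$ is transitive on the $q$ blocks, we have $q\ge a$, with equality if $\overline J$ is a giant. Thus $d(\overline J)\le\max(12,a)\le2^a$, and (B3) gives $d(J)\le4$. ∎

## 7. Proof of Theorem C

Put $m=\lceil\log_n|G|\rceil$. Since $|G|>n$, we have $m\ge2$. We must show that $b(G)\le m+1$.

For $X\le\mathrm{Sym}(\Gamma)$, let $\rho_s(X)$ be the number of regular orbits of $X$ on $\Gamma^s$. Clearly $\rho_{s+1}(X)\ge|\Gamma|\rho_s(X)$. By Bailey and Cameron [BC, Theorem 2.13], the product action satisfies
$$\rho_s(X)\ge d(K)\ \Longrightarrow\ b(X\wr K)\le s.\tag{3}$$

### Diagonal and holomorph types

For these four types we have $T^{kr}\le G\le W\wr K$, acting on $\Gamma^r$. Here $\Gamma=\Omega(k,T)$, $r\ge1$, and $K$ is the transitive group induced on the coordinates. Let $P$ now denote the group induced on the $kr$ simple factors. It is transitive if $k\ge3$.

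From $n^m\ge|G|\ge t^{kr}|P|$ we get
$$t^{m(k-1)}\ge t^k|P|^{1/r}\ge t^k|K|^{1/r}.\tag{4}$$

*Case 1: $3\le k\le t-3$.* By (R1) and Lemma 4.1, $\rho_2(W)\ge1$. Then (4) and (D1) give
$$\rho_{m+1}(W)\ge t^{(k-1)(m-1)}\ge t|K|^{1/r}\ge d(K).$$
Now apply (3).

*Case 2: $k=2$.* If $m=2$, then $|G|=t^{2r}$. So $r=1$, $G=T^2$ and $b(G)=3$.

Let $m\ge3$. By (4) and Proposition 6.1, $d(K)\le6t^{m-2}$.

Identify $\Gamma$ with $T$, so that $W_o$ is generated by $\mathrm{Aut}(T)$ and inversion. If $x,y$ generate $T$, then at most one automorphism inverts both. The triple $(x,y,z)$ has trivial stabiliser in $W_o$ unless that automorphism exists and also inverts $z$. Moreover $t/|\mathrm{Out}(T)|\ge30$: this holds for $A_5$, and otherwise $t^{2/3}>30$. By (R5),
$$\rho_4(W)\ge\frac{53}{90}\cdot\frac{11}{15}\cdot\frac{t^3}{2t\,|\mathrm{Out}(T)|}>6t.$$
Hence $\rho_{m+1}(W)\ge6t^{m-2}$, and (3) applies.

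*Case 3: $k\ge t-2$.* Put $N=t^m$, $H=H_m$ and $Y=N^{1-1/k}$. Since $m\ge2$ and $k\ge58$, we have $Y\ge50t\ge3000$. By (4), $|P|^{1/(kr)}\le Y/t$. Proposition 6.1 then gives
$$d(P)\le6\max(60,\lceil Y/t\rceil)\le D,\qquad\text{where } D=\lfloor Y/8\rfloor\ge6t.$$

Let $j=\min(k,D)$, so that $t-2\le j\le N/2$. We claim that
$$\binom Nj\Big/\binom{2D}j\ \ge\ \Big(\frac N{2D}\Big)^j\ \ge\ 4^jN^{j/k}\ \ge\ 2|H|.$$
Only the last inequality needs comment. If $j=k$, it follows from $|H|\le t^2N$ and $4^{t-2}\ge2t^2$. If $j=D$, it follows from $|H|\le N^2\le Y^4\le(9D)^4$ and $D\ge360$.

By Lemma 3.1, $H$ therefore has at least $\binom{2D}j\ge\binom{D+j-1}j$ orbits of regular $j$-sets. So we can assign to each multiset $\mu$ of size $j$ on $[D]$ a regular $j$-set $X_\mu\subseteq T^m$, with distinct multisets receiving sets in distinct $H$-orbits. Fix a map $f_\mu:X_\mu\to[D]$ whose multiset of values is $\mu$.

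Let $B_1,\dots,B_r$ be the $k$-sets of simple factors belonging to the $r$ coordinates. Take a $D$-colouring $c_0$ of their union that is distinguishing for $P$. On each $B_i$, refine its colour classes into exactly $j$ non-empty parts. Let $\mu_i$ be the multiset of colours of these parts. Label the parts bijectively by $X_{\mu_i}$, obtaining a $T^m$-colouring $c$ with $f_{\mu_i}c=c_0$ on $B_i$.

The colouring $c$ represents $m$ points of $\Gamma^r$. Suppose that $g\in G$ fixes these points and $(o,\dots,o)$, and let $\pi\in P$ be the permutation it induces. As in Section 4, there are $h_i\in H$, whose automorphism parts are those of $g$, such that
$$c(\pi u)=h_i\,c(u)\qquad(u\in B_i).$$

If $\pi B_i=B_{i'}$, then $h_iX_{\mu_i}=X_{\mu_{i'}}$. This forces $\mu_i=\mu_{i'}$ and $h_i=1$. Hence $c_0\pi=c_0$, so $\pi=1$ and $g=1$. Thus $b(G)\le m+1$.

### Twisted wreath type

We use Baddeley's structure theory [Ba], in the form given in [F2, Section 4]. It provides the following.

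* We have $\mathrm{soc}(X)^r\le G\le X\wr K$, where $r\ge1$ and $G$ induces the transitive group $K$ on the coordinates.
* The group $X=T^j\rtimes J$ is primitive of twisted wreath type on $\Gamma=T^j$, and $J$ acts faithfully and quasiprimitively on the $j$ factors.
* The stabiliser in $J$ of a factor induces at least $\mathrm{Inn}(T)$ on it. In particular $j\ge6$.
* If $J$ is a giant, then $T\cong A_{j-1}$ and this stabiliser acts faithfully on the factor.

We show that $J$ has at least 48 regular orbits on $T^j$, that is, $\rho_2(X)\ge48$.

Suppose that $J$ is not a giant. By (D2), it has a distinguishing 4-colouring of the factors, possibly with empty classes. Assign the number 1 to a smallest class, and three distinct prime divisors of $t$ to the other classes. Consider the tuples in $T^j$ whose entries have the assigned orders.

An element of $J$ mapping one such tuple to another preserves the colouring, so it is trivial. These tuples therefore lie in distinct regular orbits. At least five coordinates have at least five choices each, so $\rho_2(X)\ge5^5$.

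Suppose that $J$ is a giant, so that $t\ge(j-1)^2$. Let $1\ne g\in J$, and consider the proportion of tuples fixed by $g$. A fixed coordinate contributes a factor of at most $1/(j-1)$, because $g$ induces a non-trivial automorphism of $A_{j-1}$ there. A cycle of length $s\ge2$ contributes at most $t^{1-s}\le(j-1)^{-s}$.

So the proportion of tuples with non-trivial stabiliser is at most $j!/(j-1)^j<1/2$. Hence $\rho_2(X)\ge t^j/(2\,j!)>(j-1)^j>48$.

Finally, $n^m\ge|G|\ge n|K|$ gives $|K|^{1/r}\le|\Gamma|^{m-1}$. By (D1),
$$\rho_{m+1}(X)\ge48|\Gamma|^{m-1}\ge d(K),$$
and (3) completes the proof. ∎
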